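\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}

\title{Coherence of one-relator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We settle Piontkovski's conjecture that a graded algebra with one
defining relation is graded coherent. Over any field, an algebra
defined by one relation with irreducible leading form is coherent.
This covers all graded one-relator domains and the enveloping algebras
of all one-relator Lie algebras. For arbitrary relations the
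conjecture holds in degree at most three and fails in every higher
degree.
\end{abstract}

\maketitle

\section{Introduction}
A projective resolution can be written down term by term only when
each term is finitely generated. The rings for which every finitely
presented module has such a resolution are the coherent rings, and
coherence also replaces the noetherian condition in noncommutative
projective geometry \cite{Po}. Free algebras and finitely presented
monomial algebras are coherent (see \cite{P1}), but the property is
delicate; see \cite{Ge} for counterexamples to coherence conjectures
of Bondal and Minamoto. Baumslag \cite{Ba} asked whether one-relator
groups are coherent. Jaikin-Zapirain and Linton \cite{JL} proved that
they are, and that so are their group algebras in characteristic zero.
By analogy with Baumslag's problem, Piontkovski \cite{P2} conjectured
that every graded algebra with a single defining relation is graded
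coherent, and he proved this for quadratic relations. We know of no
earlier counterexample, and of no proof for cubic relations.

In this paper we settle Piontkovski's conjecture. We prove that
$k\langle x_1,\dots,x_n\rangle/(r)$ is left and right coherent
whenever the leading form of $r$ is irreducible. The field $k$ is
arbitrary, the generators may have any positive degrees, and neither
$r$ nor the ideals need be homogeneous. Hence the conjecture is true
for domains, and the enveloping algebra of every one-relator Lie
algebra is coherent. We also prove the conjecture for all relations of
degree at most three in generators of degree one. It is false in every
higher degree: for instance,
\[k\langle x,y\rangle/(x^2y^2-xyx^2)\]
is not right graded coherent. We do not determine exactly which
reducible relations of degree at least four give coherent algebras.

In Example \ref{example:basic} we use the method of Green and Solberg \cite{GS}, which
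builds on \cite{GSZ}. They present a module over a quotient of a path
algebra as a module over the path algebra itself. The next syzygies
come from intersecting this presentation with the defining ideal, and
are found from overlaps of tips. When the ideal has a finite Gr\"obner
basis, they obtain finitely generated terms for modules that are
finitely presented over the path algebra. A module that is only
finitely presented over the quotient can have infinitely many
overlaps, and the problem is to decide whether finitely many of the
resulting syzygies suffice. We count the syzygies by comparing tips in
an auxiliary module of linear growth and flat dimension at most one.
The use of a module of flat dimension one over a ring of global
dimension two is due to Jaikin-Zapirain and Linton \cite{JL}, who take
a skew field containing the group algebra. Our main task is to find a
suitable module when there is no group.

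Section \ref{section:prelim} collects the background. In Section
\ref{section:main} we embed a graded algebra with one irreducible
relation in a skew polynomial ring over a skew field. In Section
\ref{section:resolutions} we use this to construct finite resolutions.
Section \ref{section:reducible} treats reducible relations and
contains the counterexamples, and the last section deals with
relations of degree at most three.

\section{Preliminaries}\label{section:prelim}
In this section we fix notation, recall a complex resembling the first steps of the resolution
of \cite{GS,GSZ}, and prove two elementary lemmas.

Let $k$ be a field; unadorned tensor products are over $k$. Let
$F=k\langle x_1,\dots,x_n\rangle$, graded by giving $x_i$ a positive
integer degree $w_i$. The \emph{leading form} $\bar f$ of a nonzero
$f\in F$ is its homogeneous component of highest degree. A nonconstant
element is \emph{irreducible} if it is not a product of two
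nonconstant elements. Factors of a homogeneous element are
homogeneous. An element of $F_d$ has a left factor of degree $j$ if
and only if it is a tensor of rank one in $F_j\otimes F_{d-j}\subseteq
F_d$. So an irreducible homogeneous element remains irreducible over
every extension field.

We fix $r\in F$ of degree $d\ge1$, and put $I=(r)$ and $A=F/I$. We
write $r(u)$ for the coefficient of a word $u$ in $r$, and define
$r_i$ and $r_i'$ by
\[r=r(1)+\sum_i r_ix_i=r(1)+\sum_i x_ir_i'.\]
The elements $\bar r_i'$ are defined in the same way from $\bar r$.

A ring is \emph{right coherent} if its finitely generated right ideals
are finitely presented. If $r$ is homogeneous and this holds for
graded right ideals, then $A$ is \emph{right graded coherent}.
Equivalently, $\Tor_2^A(M,k)$ is finite dimensional for every finitely
presented graded right module $M$.

For a right $A$-module $M$, let $C(M)$ be the complex of free right
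$A$-modules
\[M\otimes A\xrightarrow{\partial_2}(M\otimes A)^n
\xrightarrow{\partial_1}M\otimes A\]
in degrees $2,1,0$, where
\begin{align*}
\partial_1((m_i\otimes a_i)_i)&=\sum_i(m_ix_i\otimes a_i-m_i\otimes x_ia_i),\\
\partial_2(m\otimes a)&=\Big(\sum_{u,v}r(ux_iv)\,mu\otimes va\Big)_i.
\end{align*}
The next result is well known. We include a proof that parallels the
main step of \cite{GS}, applied to a presentation that is functorial
in $M$.

\begin{prop}\label{prop:complex}
We have $H_0(C(M))=M$ and $H_1(C(M))=0$.
\end{prop}
\begin{proof}
Over $F$, the formula for $\partial_1$ gives the standard presentation
\[0\to(M\otimes F)^n\to M\otimes F\to M\to0.\]
Let $K$ be the image of the first map. After reduction modulo $I$ the
cokernel is still $M$, and the kernel is $(K\cap(M\otimes I))/KI$.
Since $MI=0$, we have $M\otimes I\subseteq K$. For words $u$ and $v$
we have $m\otimes urv\equiv mu\otimes rv$ modulo $KI$. So the kernel
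is generated by the classes of the elements $m\otimes r$. Over $F$ the
sum $\partial_1\partial_2(m\otimes1)$ telescopes to $-m\otimes r$, and
the result follows.
\end{proof}

Thus $C(M)$ is the beginning of a free resolution of $M$. For every
left module $W$, the space $\Tor_2^A(M,W)$ is therefore a quotient of
$H_2(C(M)\otimes_AW)$. If $r$ is homogeneous, then $H_2(C(M)\otimes_Ak)$
is
\[T(M)=\{m\in M\mid mr_i=0\text{ for all }i\}.\]
We return to the following example in later sections.

\begin{example}\label{example:basic}
Let $F=k\langle x,y\rangle$ with generators of degree one, let
$d\ge4$, and let
\[r=x^2y^{d-2}-xy^{d-3}x^2=xq,\qquad q=xy^{d-2}-y^{d-3}x^2.\]
In the length-lexicographic order with $x>y$, the tip of $r$ is
$x^2y^{d-2}$. It does not overlap itself, so $\{r\}$ is a Gr\"obner
basis. For the module $k$, the construction of \cite{GS} starts from
$x$ and $y$ and finds one overlap, that of $x$ with the tip. It then
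stops, because no nonempty suffix of $xy^{d-2}$ is a prefix of the
tip. Hence $\Tor_3^A(k,k)=0$, and the left module $k$ has the minimal
resolution $0\to A\to A^2\to A\to k\to0$, with first map
$a\mapsto(ar_1,ar_2)$. Consequently $\Tor_2^A(M,k)=T(M)$ for every
$M$.
\end{example}

A left $A$-module $W$ is \emph{filtered} if it is the union of
subspaces $W_{\le0}\subseteq W_{\le1}\subseteq\cdots$ with
$x_iW_{\le j}\subseteq W_{\le j+w_i}$. Then $\gr W$ is a graded
$F$-module. The algebra $A$ is filtered by degree.

\begin{lem}\label{lem:tip}
Let $W$ be a filtered module, and suppose that some $\bar r_i'$ acts
injectively on $\gr W$. Then $H_2(C(M)\otimes_AW)=0$ for every right
$A$-module $M$.
\end{lem}
\begin{proof}
Filter $M\otimes W$ by the subspaces $M\otimes W_{\le j}$. The $i$-th
component of $\partial_2\otimes_AW$ raises the filtration by at most
$d-w_i$, and the terms with $u\ne1$ raise it by less. The induced map
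on $M\otimes\gr W$ is therefore $1\otimes\bar r_i'$, which is
injective.
\end{proof}

We call a filtered module $V$ \emph{thin} if it carries a commuting
right action of a skew field $D$ such that each $V_{\le j}$ is a
$D$-subspace of dimension $j+1$. The next lemma is the usual counting
argument for amenable algebras; compare \cite{El}.

\begin{lem}\label{lem:count}
If $V$ is thin and a matrix over $A$ defines an injective map
$V^b\to V^{b'}$, then $b\le b'$.
\end{lem}
\begin{proof}
The map is $D$-linear and raises the filtration by at most some $c$.
So $b(j+1)\le b'(j+c+1)$ for all $j$.
\end{proof}

Finally, we use the theorem of Amitsur and Cohn that the inner rank of
a matrix over a free algebra is attained by substituting square
matrices for the variables. We need only the following case.

\begin{thm}[{\cite{Am}, \cite[Chapter 7]{Co}}]\label{thm:AC}
Let $K$ be an algebraically closed field, and let $R$ be a matrix over
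$K\langle x_1,\dots,x_n\rangle$ that is not the product of a column
and a row. Then there are $N\ge1$ and $X\in M_N(K)^n$ such that $R(X)$
has rank at least $2N$.
\end{thm}

\section{The main step}\label{section:main}
In this section $r$ is homogeneous and irreducible. Our aim is to
embed $A$ in a skew polynomial ring $D[t;\sigma]$, where $\sigma$ is
an automorphism of a skew field $D$ and $tc=\sigma(c)t$. We use a
matrix version of the multilinearized relations of Artin, Tate and Van
den Bergh \cite{ATV}. The shifted copies of $r$ play the role that
they have in Magnus's treatment of one-relator groups \cite{Ma}.

Until Theorem \ref{thm:embedding} we assume that all $w_i=1$ and that
$d\ge2$. Let $\Delta$ be a central simple algebra over a field
$L\supseteq k$. A \emph{string} of length $\ell$ is a sequence
$\xi=(\xi^1,\dots,\xi^\ell)$ with
$\xi^j=(\xi^j_1,\dots,\xi^j_n)\in\Delta^n$. A \emph{block} of $\xi$ is
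a sequence of consecutive terms. We evaluate an element of $F_m$ on a
block $(\xi^{j+1},\dots,\xi^{j+m})$ by the rule
\[x_{i_1}\cdots x_{i_m}\mapsto\xi^{j+1}_{i_1}\cdots\xi^{j+m}_{i_m}.\]
A string is \emph{regular} if it satisfies the following conditions.
\begin{enumerate}
\item The relation $r$ vanishes on every block of length $d$.
\item On every block of length $d-1$, the row $(r_1,\dots,r_n)$ has a
right inverse.
\item On every block of length $d-1$, the column with entries
$r_1',\dots,r_n'$ has a left inverse.
\end{enumerate}
These conditions define a locally closed subscheme
$\calX_\ell(\Delta)$ of the affine space $(\Delta^n)^\ell$ over $L$.
By (1), each element of $A_m$ defines a function on $\calX_m(\Delta)$.

Suppose that we append a term to a regular string. The only new
equation, if there is one, is $\sum_ir_i\xi^{\ell+1}_i=0$. It is
linear in $\xi^{\ell+1}$, and it is given by a surjective map
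$\Delta^n\to\Delta$ by (2). So deleting the last term makes
$\calX_{\ell+1}$ an open subscheme of a vector bundle over
$\calX_\ell$. By (3), the same is true of deleting the first term.
Hence each nonempty $\calX_\ell$ is smooth, geometrically irreducible
and rational, and both deletion maps are open.

Let $K$ be an algebraic closure of $k$, and write $\calX_\ell^N$ for
$\calX_\ell(M_N(K))$. The termwise direct sum of two regular strings
of matrices is regular.

\begin{prop}\label{prop:nonempty}
There is $N_0$ such that $\calX_\ell^N\ne\emptyset$ for all $\ell$ and
all multiples $N$ of $N_0$.
\end{prop}
\begin{proof}
Write $r=\sum_{i,l}x_iR_{il}x_l$. If the matrix $R$ were the product
of a column and a row, then $r$ would be reducible over $K$. Let $N=N_0$
and $X$ be given by Theorem \ref{thm:AC}. By taking direct sums, it
suffices to treat this $N$.

Since $R(X)$ has rank at least $2N$, there are an $N\times nN$ matrix
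$Y$ and an $nN\times N$ matrix $Z$ such that $YR(X)$ and $R(X)Z$ have
rank $N$ and $YR(X)Z=0$. Regard $Y$ and $Z$ as elements of $M_N(K)^n$.
The string $(Y,X,\dots,X,Z)$ of length $d$ satisfies (1). Its first
block of length $d-1$ satisfies (2), and its last one satisfies (3).

Let $\mathbb A$ be the affine space of all strings of length $d-1$.
Conditions (2) and (3) each define a nonempty open subset of
$\mathbb A$, so $\calX_{d-1}^N$ is nonempty. Let $\mathcal W$ consist
of the strings of length $d$ that satisfy (1) and whose first block
satisfies (2). Let $\mathcal W'$ consist of those that satisfy (1) and
whose last block satisfies (3). Each is a vector bundle over an open
subset of $\mathbb A$, by projection to the block in question. Their
intersection is nonempty and open in both. It is therefore
irreducible, and both of its projections to $\mathbb A$ are dominant.
The two inverse images of $\calX_{d-1}^N$ then meet, and so
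$\calX_d^N\ne\emptyset$.

Now let $\ell\ge d-1$ and suppose that $\calX_{\ell+1}^N\ne\emptyset$.
The images of the two deletion maps are nonempty open subsets of the
irreducible variety $\calX_\ell^N$, so they meet. This gives regular
strings $(\xi^1,\dots,\xi^{\ell+1})$ and $(\xi^2,\dots,\xi^{\ell+2})$.
Since $d\le\ell+1$, the string $(\xi^1,\dots,\xi^{\ell+2})$ is
regular.
\end{proof}

We show next that regular strings detect all of $A$. The proof is a
tangent space argument, of the kind used for general representations
of quivers in \cite{CB}.

\begin{prop}\label{prop:faithful}
For every nonzero $a\in A_m$ there is a multiple $N$ of $N_0$ such
that $a$ does not vanish identically on $\calX_m^N$.
\end{prop}
\begin{proof}
We may extend scalars and assume that $k=K$. We use induction on $m$.
If $m<d$, then $A_m=F_m$ and $\calX_m^{N_0}$ is dense in the space of
all strings, so the claim is clear.

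Let $m\ge d$, and let $a=\sum_ix_ia_i'\in F_m$ vanish on $\calX_m^N$
for all multiples $N$ of $N_0$. We prove that $a$ is zero in $A$.
Deleting the first term is a dominant map
$\calX_m^N\to\calX_{m-1}^N$, and $A_{m-1}$ is finite dimensional. By
induction, a suitable finite direct sum of regular strings is a point
$\xi\in\calX_m^N$ such that
\begin{equation}\label{eq:injective}
A_{m-1}\to M_N(K),\qquad c\mapsto c[2,m],\qquad\text{is injective.}
\end{equation}
Here $c[p,p']$ denotes the value of $c$ on $(\xi^p,\dots,\xi^{p'})$.

Put $B=M_N(K)$. We identify $B\otimes B$ with $\End_K(B)$ by letting
$u\otimes v$ act as $\eta\mapsto u\eta v$. Thus
$(u\otimes v)\circ(u'\otimes v')=uu'\otimes v'v$. For $0\le s\le m-d$
let $r^{(s)}$ be the function given by $r$ on the terms
$s+1,\dots,s+d$ of a string. Let $\delta_{p,i}$ denote the partial
derivative at $\xi$ with respect to the matrix $\xi^p_i$; its values
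lie in $\End_K(B)$.

The scheme $\calX_m^N$ is smooth, and it is open in the scheme defined
by the $r^{(s)}$. So the differential of $a$ vanishes on the common
kernel of the differentials of the $r^{(s)}$. Hence there are
$z_s\in\End_K(B)$ with
\begin{equation}\label{eq:differential}
\delta_{p,i}a=\sum_{s=0}^{m-d}z_s\circ\delta_{p,i}r^{(s)}
\qquad\text{for all $p$ and $i$.}
\end{equation}

Let $E_p=\{c[p+1,m]\mid c\in F_{m-p}\}\subseteq B$. Then
$\delta_{p,i}a\in B\otimes E_p$. The derivative $\delta_{p,i}r^{(s)}$
is zero unless $s<p\le s+d$. In that case it is a sum of tensors whose
second factors have the form $v[p+1,s+d]$. It follows that
\begin{equation}\label{eq:propagate}
z_s\in B\otimes E_{s+d}\quad\text{implies}\quad
z_s\circ\delta_{p,i}r^{(s)}\in B\otimes E_p.
\end{equation}

We claim that $z_s\in B\otimes E_{s+d}$ for all $s$, and argue by
descending induction. Take $p=s+d$ in \eqref{eq:differential}. The
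terms with index less than $s$ vanish. Those with index greater than
$s$ lie in $B\otimes E_{s+d}$ by \eqref{eq:propagate}. Therefore
\[z_s\circ(r_i[s+1,s+d-1]\otimes1)\in B\otimes E_{s+d}
\qquad\text{for all }i.\]
By (2) there are $c_i\in B$ with $\sum_ir_i[s+1,s+d-1]c_i=1$.
Composing on the right with $c_i\otimes1$ and summing over $i$ proves
the claim.

Finally take $p=1$ in \eqref{eq:differential}. This gives
\[1\otimes a_i'[2,m]=z_0\circ(1\otimes r_i'[2,d]).\]
Apply to the first tensor factor a linear form on $B$ that sends $1$
to $1$. Since $z_0\in B\otimes E_d$, we obtain $c\in F_{m-d}$,
independent of $i$, such that $a_i'[2,m]=(r_i'c)[2,m]$ for all $i$. By
\eqref{eq:injective} we have $a_i'=r_i'c$ in $A$. Hence $a=rc=0$ in
$A$.
\end{proof}

We now allow arbitrary degrees $w_i$ again. The passage from generic
matrices to a skew field in the next proof follows Amitsur \cite{Am}.

\begin{thm}\label{thm:embedding}
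Let $r$ be homogeneous and irreducible. Then there are a skew field
$D$ over $k$, a $k$-automorphism $\sigma$ of $D$, and an embedding of
graded algebras $A\to D[t;\sigma]$. In particular, $A$ embeds in a
skew field.
\end{thm}
\begin{proof}
Suppose first that some generator, say $x_1$, is one of the words of
$r$. Then $A$ is free on $x_2,\dots,x_n$. Take the rational function
field $D=k(z_{i,j}\mid i\ge2,\ j\in\mathbb Z)$ with
$\sigma(z_{i,j})=z_{i,j+1}$, and send $x_i$ to $z_{i,0}t^{w_i}$.
Distinct words go to distinct monomials, so this is an embedding. From
now on all words of $r$ have length at least two.

We reduce to generators of degree one. Let $F'$ be the free algebra on
variables $x_{i,l}$ of degree one, where $1\le l\le w_i$. Define
$\varphi\colon F\to F'$ by $\varphi(x_i)=x_{i,1}\cdots x_{i,w_i}$.
Suppose that $\varphi(r)=fg$ with $f$ and $g$ nonconstant. The words
of $\varphi(r)$ are then exactly the products of a word of $f$ and a
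word of $g$. If some word of $f$ ends in $x_{i,l}$ with $l<w_i$, then
all words of $g$ begin with $x_{i,l+1}$, and so all words of $f$ end
in $x_{i,l}$. This gives a factorization $r=f_0x_ig_0$. Otherwise $f$
and $g$ lie in $\varphi(F)$. In both cases $r$ is reducible, so
$\varphi(r)$ is irreducible. Furthermore, for words $u,v$ of $F'$ and
a nonempty word $w$ of $F$, the word $u\varphi(w)v$ lies in
$\varphi(F)$ only if $u$ and $v$ do. Hence
$(\varphi(r))\cap\varphi(F)=\varphi(I)$, and $A$ embeds in
$F'/(\varphi(r))$. We may therefore assume that all $w_i=1$.

Let $N$ be a multiple of $N_0$. Choose a central division algebra
$\Delta$ of degree $N$ over a field $L\supseteq k$. For example, take
the quotient ring of $k(u_1,\dots,u_N)[u;\tau]$, where $\tau$ permutes
the $u_i$ cyclically. Over an algebraic closure of $L$, the scheme
$\calX_\ell(\Delta)$ becomes a base change of $\calX_\ell^N$. So it is
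nonempty by Proposition \ref{prop:nonempty}.

Index the terms of strings by finite intervals of $\mathbb Z$. The
deletion maps make the function fields of the $\calX_\ell(\Delta)$
into a directed system. Let $L'$ be its union. The field $L'$ is
obtained from $L$ by successive purely transcendental extensions, so
$D_N=\Delta\otimes_LL'$ is a skew field. The generic points give a
regular string $(\xi^j)_{j\in\mathbb Z}$ with $\xi^j\in D_N^n$.
Translating the intervals defines an automorphism $\sigma_N$ of $D_N$
with $\sigma_N(\xi^j)=\xi^{j+1}$. The assignment $x_i\mapsto\xi^1_it$
sends $a\in F_m$ to $a(\xi^1,\dots,\xi^m)t^m$. It therefore defines a
graded homomorphism
\[\psi_N\colon A\to D_N[t;\sigma_N].\]
Its kernel in degree $m$ consists of the elements that vanish on
$\calX_m^N$.

By Proposition \ref{prop:faithful} and the use of direct sums, a
nonzero homogeneous element of $A$ survives under $\psi_N$ for
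$N=N_0\,j!$ and all large $j$. Let $(D,\sigma)$ be a nonprincipal
ultraproduct of the corresponding pairs $(D_N,\sigma_N)$. The $\psi_N$
induce the required embedding. The last assertion holds because
$D[t;\sigma]$ is an Ore domain.
\end{proof}

\begin{example}
Let $d=4$ in Example \ref{example:basic}. The factor $q=xy^2-yx^2$ is
irreducible, and its matrix
$R=\left(\begin{smallmatrix}0&y\\-x&0\end{smallmatrix}\right)$ has
rank two already for $N=1$. A string with terms $\xi^j=(1,\lambda_j)$
and all $\lambda_j\ne0$ is regular for $q$ if and only if
$\lambda_{j+2}=\lambda_j/\lambda_{j+1}$. This recurrence can be run in
both directions, as in Proposition \ref{prop:nonempty}. For $r=xq$ the
matrix $R$ has only one nonzero row, and the construction does not
apply.
\end{example}

\section{Constructing finite resolutions}\label{section:resolutions}
In this section $r$ need not be homogeneous, but its leading form
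$\bar r$ is irreducible. We construct a thin module from the embedding
of the previous section and use it to bound syzygies.

Let $\bar A=F/(\bar r)$, and embed $\bar A$ in $V=D[t;\sigma]$ by
Theorem \ref{thm:embedding}. Each $V_j=t^jD$ is a one-dimensional
right $D$-space. A nonzero element of $\bar A_m$ maps $V_j$
bijectively onto $V_{j+m}$. We filter $V$ by the subspaces
$V_{\le j}=V_0\oplus\dots\oplus V_j$. After renumbering the generators
we may assume that $\bar r_1'\ne0$ in $F$. Its degree is less than
$d$, so it is also nonzero in $\bar A$.

\begin{prop}\label{prop:lift}
The right $D$-space $V$ has the structure of a thin $A$-module whose
associated graded module is the given $\bar A$-module $V$. Every
nonzero element of $A$ acts injectively on it, and $\gr A=\bar A$.
\end{prop}
\begin{proof}
Let $\bar X_i$ denote the action of $x_i\in\bar A$. Put $X_i=\bar X_i$
for $i\ne1$. We define a $D$-linear map $X_1$ on $V_e$ by induction on
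$e$, in such a way that $(X_1-\bar X_1)V_e\subseteq V_{\le e+w_1-1}$.
For $e<d-w_1$ let $X_1=\bar X_1$ on $V_e$.

Now let $e=j+d-w_1$ with $j\ge0$, and put $v=t^j$. The vectors
$r_i'(X)v$ are already defined, since computing them involves $X_1$
only on $V_{\le e-1}$. We have $r_1'(X)v=v'+v''$, where
$v'=\bar r_1'v$ is a basis of $V_e$ and $v''\in V_{\le e-1}$. Define
\[X_1v'=-r(1)v-X_1v''-\sum_{i\ne1}X_i\,r_i'(X)v.\]
The right hand side lies in $V_{\le j+d}$. Because $\bar rv=0$, its
component in $V_{j+d}$ is $\bar X_1v'$. This completes the induction.
By construction $r(X)t^j=0$ for all $j$, so $V$ is a thin $A$-module.

Let $a\in A$ be nonzero, and choose a representative $f\in F$ of least
degree. Then $\bar f\notin(\bar r)$, since otherwise we could lower
the degree by subtracting an element of $I$. Any $f$ with
$\bar f\notin(\bar r)$ raises the filtration degree of every nonzero
vector by exactly $\deg f$. Hence $a$ acts injectively. Such an $f$
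also cannot be congruent modulo $I$ to an element of lower degree, so
the natural surjection $\bar A\to\gr A$ is injective.
\end{proof}

We can now prove our main result. The bound on the global dimension in
the graded case belongs to the known homology theory of one-relator
algebras \cite{Bk,Di}. The argument for finite generation is adapted
from \cite{JL}.

\begin{thm}\label{thm:coherent}
Let $k$ be a field and let $A=k\langle x_1,\dots,x_n\rangle/(r)$.
Suppose that the leading form of $r$ is irreducible for some choice of
positive degrees of the generators.
\begin{enumerate}
\item[(a)] The algebra $A$ is a left and right coherent domain of
global dimension at most two. Thus every finitely presented module has
a resolution of length at most two by finitely generated projective
modules.
\item[(b)] If $r$ is homogeneous, then a nonzero right ideal with $b$
homogeneous generators has a free module of relations of rank at most
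$b-1$.
\end{enumerate}
\end{thm}
\begin{proof}
The hypothesis is preserved by reversing words, so it suffices to
consider right modules. Let $V$ be as in Proposition \ref{prop:lift}.
Nonzero elements of $A$ act injectively on $V$, so $A$ is a domain.
The element $\bar r_1'$ acts injectively on $\gr A$ and on $\gr V$. By
Lemma \ref{lem:tip} with $W=A$, the complex $C(M)$ is a free
resolution of $M$ for every $M$. By the same lemma with $W=V$, we have
$\Tor_2^A(M,V)=0$ for every $M$.

Let $\fra=a_1A+\dots+a_bA$ with $a_1\ne0$, and consider the exact
sequence
\[0\to P\to A^b\to\fra\to0.\]
The module $P$ is projective, since $A/\fra$ has projective dimension
at most two. Since $\Tor_1^A(\fra,V)=\Tor_2^A(A/\fra,V)=0$, the map
$P\otimes_AV\to V^b$ is injective. Its image consists of vectors
$(v_i)$ with $\sum a_iv_i=0$, and $a_1$ acts injectively. So we may
drop the first coordinate and obtain an injection
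\begin{equation}\label{eq:injection}
P\otimes_AV\to V^{b-1}.
\end{equation}

Suppose that $P$ is not finitely generated, and write it as a direct
summand of a free module with a fixed basis. Then $P$ is not contained
in the span of finitely many basis elements, for it would be a direct
summand of that span. We can therefore choose $p_1,\dots,p_b\in P$ and
basis elements $\omega_1,\dots,\omega_b$ such that the
$\omega_s$-coordinate is nonzero in $p_s$ and zero in
$p_1,\dots,p_{s-1}$. Consider the map
\[V^b\to P\otimes_AV,\qquad(v_s)\mapsto\sum_sp_s\otimes v_s.\]
Following it by these $b$ coordinates gives a triangular matrix whose
diagonal entries are nonzero elements of $A$. So the map is injective.
Its composite with \eqref{eq:injection} is an injection
$V^b\to V^{b-1}$ given by a matrix over $A$. This contradicts Lemma
\ref{lem:count}, and (a) follows.

In (b) the projective module $P$ is graded and bounded below, and
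hence free. Its rank is at most $b-1$ by \eqref{eq:injection} and
Lemma \ref{lem:count}.
\end{proof}

A homogeneous relation that defines a domain is irreducible, because
its proper factors are nonzero in $A$. This gives the following two
consequences.

\begin{cor}\label{cor:domain}
For a homogeneous relation $r$, the algebra $A$ is a domain if and
only if $r$ is irreducible. In that case $A$ is left and right
coherent and embeds in a skew field.\qed
\end{cor}

\begin{cor}
Let $\frg$ be a finitely generated Lie algebra with one defining
relation $r\ne0$, over any field. Then $U(\frg)$ is coherent, and
every finitely generated subalgebra $\frh$ of $\frg$ is of type
$\mathrm{FP}_2$. If $r$ is homogeneous and $\frh\ne0$ is minimally
generated by $b$ homogeneous elements, then $\frh$ has a presentation
on these generators with at most $b-1$ relations.
\end{cor}
\begin{proof}
We have $U(\frg)=F/(r)$. The leading form $\bar r$ is again a Lie
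element, so $F/(\bar r)$ is an enveloping algebra and hence a domain.
Thus $\bar r$ is irreducible and Theorem \ref{thm:coherent} applies.
In particular, the right ideal $\frh U(\frg)$ is finitely presented.
Since $U(\frg)$ is free over $U(\frh)$, faithfully flat descent shows
that the augmentation ideal of $U(\frh)$ is finitely presented. This
is the condition $\mathrm{FP}_2$. In the graded case the minimal
number of relations of $\frh$ is the dimension of
\[\Tor_2^{U(\frh)}(k,k)\simeq\Tor_2^{U(\frg)}(U(\frg)/\frh U(\frg),k),\]
which is at most $b-1$ by Theorem \ref{thm:coherent}(b).
\end{proof}

\section{Reducible relations}\label{section:reducible}
For the rest of the paper $r$ is homogeneous. We first show that the
thin module of the first irreducible factor of $r$ is often enough to
prove coherence. We then show that the conjecture can fail when it is
not.

\begin{prop}\label{prop:firstfactor}
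Let $r=ps$, where $p$ is irreducible and $s$ does not lie in the ideal
$(p)$. Then $A$ is right graded coherent.
\end{prop}
\begin{proof}
Embed $F/(p)$ in $V=D[t;\sigma]$ by Theorem \ref{thm:embedding}. Since
$r\in(p)$, this makes $V$ a thin $A$-module. Write $p=\sum x_ip_i'$
and choose $i$ with $p_i'\ne0$. Both $p_i'$ and $s$ are nonzero in
$F/(p)$, so $r_i'=p_i's$ acts injectively on $V$.

Let $M$ be a finitely presented graded right module. The terms of
$C(M)$ are graded free and bounded below. So $C(M)$ is the direct sum
of a contractible complex and a minimal complex with terms
$H_j(C(M)\otimes_Ak)\otimes A$. By Proposition \ref{prop:complex}, the
terms of the latter in degrees two and one are $T(M)\otimes A$ and
$\Tor_1^A(M,k)\otimes A$. Lemma \ref{lem:tip} now gives an injection
\[T(M)\otimes V\to\Tor_1^A(M,k)\otimes V\]
defined by a matrix over $A$. Applying Lemma \ref{lem:count} to finite
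dimensional subspaces of $T(M)$, we obtain
$\dim T(M)\le\dim\Tor_1^A(M,k)<\infty$. Since $\Tor_2^A(M,k)$ is a
quotient of $T(M)$, we are done.
\end{proof}

In Example \ref{example:basic} the first factor is $x$, and $q$ lies
in $(x)$. To see what goes wrong, follow the overlaps for the right
ideal $x^2A$, and put $u_j=(xy^{d-3})^jx^2$. The word $u_j$ overlaps
the tip $x^2y^{d-2}$ in two ways. The overlap in $x^2$ rewrites
$u_jy^{d-2}$ as $u_{j+1}$, so that the process never stops. The
overlap in $x$ gives the syzygy $u_jq=0$. The next result shows that
no finite set of syzygies is sufficient.

\begin{thm}\label{thm:counterexample}
Let $k$ be any field, let $d\ge4$, and let
\[A=k\langle x,y\rangle/(x^2y^{d-2}-xy^{d-3}x^2).\]
Then the principal right ideal $x^2A$ is not finitely presented. The
algebra $A$ is left graded coherent but not right graded coherent.
\end{thm}
\begin{proof}
Let $M=A/x^2A$, and let $m_j\in M$ be the class of the word
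$(xy^{d-3})^jx$ for $j\ge0$. Repeated use of the relation gives
$(xy^{d-3})^jx^2=x^2y^{j(d-2)}$ in $A$, so $m_jx=0$. Both $r_1$ and
$r_2$ have $x$ as a left factor, and hence $m_j\in T(M)$.

Every word occurring in an element of $x^2F+I$ contains the subword
$x^2$. The word $(xy^{d-3})^jx$ does not, because $d\ge4$. So the
$m_j$ are nonzero, and they have distinct degrees. By Example
\ref{example:basic}, the space $\Tor_1^A(x^2A,k)=\Tor_2^A(M,k)=T(M)$
is infinite dimensional. Thus $x^2A$ is not finitely presented.

A homogeneous product with exactly two words has a monomial as one of
its two factors. The two words of $q$ have different first letters and
different last letters, so $q$ is irreducible. Since $x\notin(q)$,
Proposition \ref{prop:firstfactor} applies to the opposite algebra of
$A$.
\end{proof}

\section{Relations of degree at most three}
In this section the generators have degree one. We show that the
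degree in Theorem \ref{thm:counterexample} cannot be lowered. We use
the known fact that finitely presented monomial algebras are graded
coherent; see \cite{P1}. The quadratic case of the following theorem
is Piontkovski's \cite{P2}.

\begin{thm}\label{thm:cubic}
If $r$ is homogeneous of degree at most three, then $A$ is left and
right graded coherent.
\end{thm}
\begin{proof}
By symmetry it suffices to prove right graded coherence. Write $r=ps$
with $p$ irreducible. By Proposition \ref{prop:firstfactor} we may
assume that $s\in(p)$. Then $\deg p\le\deg s$, so $p$ is linear and we
may take it to be a generator $x$. If $s$ is linear, then $r$ is a
multiple of $x^2$. Otherwise $s=xy-zx$ for some linear forms $y$ and
$z$. If $y$ or $z$ lies in $kx$, then $r$ becomes a monomial after a
linear change of generators. We are left with the case
\[r=x(xy-zx),\]
where $x$ and $y$ are distinct generators and $z\notin kx$.

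Let $M$ be a finitely presented graded right module. Here
$T(M)=\{m\mid mx^2=mxz=0\}$, and we show that it is finite
dimensional. Choose $j_0$ larger than the degrees of the generators
and relations of $M$. For $j\ge j_0$ we have
$\Tor_1^A(M,k)_{j+1}=0$. By Proposition \ref{prop:complex}, the kernel
of $M_j\otimes F_1\to M_{j+1}$ is then
\begin{equation}\label{eq:kernel}
\{vx\otimes y-vz\otimes x\mid v\in(Mx)_{j-1}\}.
\end{equation}

Let $K_j=\{u\in M_j\mid ux=0\}$. From \eqref{eq:kernel} we obtain
$K_j=(K_{j-1}\cap Mx)z$ for $j\ge j_0$. So $\dim K_j$ is eventually
constant. Hence there is $j_1\ge j_0$ such that, for $j\ge j_1$, we
have $K_j\subseteq Mx$ and multiplication by $z$ is a bijection
$K_j\to K_{j+1}$. If $m\in T(M)_j$ with $j\ge j_1$, then
$mx\in K_{j+1}$ and $mxz=0$, so $mx=0$. It therefore suffices to show
that $K_j=0$ for large $j$.

Suppose that $u,u'\in M_j$ satisfy $uz=u'x$, where $j\ge j_0$. By
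\eqref{eq:kernel} there is $v\in(Mx)_{j-1}$ with
\[u\otimes z-u'\otimes x=vx\otimes y-vz\otimes x.\]
If $z\notin kx+ky$, this forces $u=0$. Since $K_jz\subseteq Mx$ for
$j\ge j_1$, we then have $K_j=0$. So assume that $z=cy+ex$ with
$c,e\in k$ and $c\ne0$. The equation becomes
\begin{equation}\label{eq:descent}
cu=vx,\qquad vz=u'-eu.
\end{equation}

We claim that if $l\ge1$, $j\ge j_0+l-1$, $u\in M_j$ and
$uz\in Mx^l$, then $u\in Mx^{l+1}$. For $l=1$ this is the first
equation of \eqref{eq:descent}. For $l>1$, choose $u'$ in $Mx^{l-1}$.
By induction $u\in Mx^l$, so $vz\in Mx^{l-1}$ by the second equation.
The inductive hypothesis in degree $j-1$ gives $v\in Mx^l$. Thus
$u\in Mx^{l+1}$, as claimed.

Since $K_jz=K_{j+1}$ for $j\ge j_1$, the claim and induction on $l$
show that $K_j\subseteq Mx^l$ whenever $j\ge j_1$ and
$j\ge j_0+l-2$. In particular $K_j\subseteq M_{j_0}x^{j-j_0}$ for
$j\ge j_1$, and so
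\[\dim M_{j_0}x^{j+1-j_0}=\dim M_{j_0}x^{j-j_0}-\dim K_j.\]
As $M_{j_0}$ is finite dimensional, $K_j=0$ for all large $j$.
\end{proof}

Theorems \ref{thm:counterexample} and \ref{thm:cubic} show that, for
generators of degree one, Piontkovski's conjecture holds for all
relations of degree $d$ if and only if $d\le3$. By Corollary
\ref{cor:domain}, every counterexample has zero divisors.

\end{document}
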